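# Explicit subspace codes that asymptotically attain the packing bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct codes of $k$-dimensional subspaces of $\mathbb F_q^n$, for $k\le n/2$, with injection distance $d$ and size at least $1-4q^{-d\lfloor n/2k\rfloor}$ times the packing bound. The packing bound is therefore asymptotically tight for all $k=o(n)$, over every field and for every distance. For fixed $q$ and $d$, this was known for fixed $k$ by a probabilistic argument. Our codes are algebraic and can be decoded in polynomial time. We obtain the same precision for covering designs and for codes of unrestricted dimension in the injection metric. The method also extends Rödl's theorem on packings of sets to rapidly growing block sizes.

## 1. Introduction

The *injection distance* between subspaces $V,V'\subseteq\mathbb F_q^n$ is
$$d_I(V,V')=\max\{\dim V,\dim V'\}-\dim(V\cap V').$$
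Silva and Kschischang [1] proved that a code for noncoherent network coding corrects $\tau$ adversarial packets under rank deficiency $\rho$ if and only if its minimum injection distance exceeds $2\tau+\rho$. They left open the design of such codes and the derivation of bounds on their size.

Let $A_q(n,d,k)$ be the largest size of a code of $k$-subspaces with injection distance at least $d$, or equivalently subspace distance at least $2d$. Let $I_q(n,d,k)$ be the corresponding maximum when all dimensions up to $k$ are allowed.

Orthogonal complementation preserves $d_I$, so for $A_q$ we may assume $2\le d\le k\le n/2$. Put $t=k-d+1$. The distance condition says that no $t$-subspace lies in two codewords. This gives the *packing bound*, also called the anticode bound [4]:
$$A_q(n,d,k)\le P_q(n,d,k):=\binom nt_q\Big/\binom kt_q .$$
Similarly, $P_q(n,d,k)$ is a lower bound for $C_q(n,k,t)$, the least number of $k$-subspaces needed to cover all $t$-subspaces.

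### Previous results

- Lifted Gabidulin codes [2,3] have $q^{(n-k)t}$ codewords. As $n-k\to\infty$, this is a fraction $\prod_{i=d}^k(1-q^{-i})+o(1)$ of the packing bound. The fraction tends to $1$ if $q$ or $d$ grows, but is about $0.578$ for $q=d=2$ and large $k$.
- The multilevel, linkage and related constructions [5–7] improve this constant. To my knowledge, all of them leave a constant-factor gap when $q,d$ are fixed and $k$ grows. See [8,9].
- For fixed $q,d,k$, the packing and covering bounds are asymptotically tight, by Frankl and Rödl [10] and Blackburn and Etzion [11]. The relative error in [11] is $O(q^{-n/(\ell-1)}n^{O(1)})$, where $\ell=\binom kt_q\ge q^{k-1}$. An estimate of this form is vacuous once $k$ is much larger than $\log_q n$.
- For fixed $q,d,k$, Keevash, Sah and Sawhney [12] proved that the packing bound is attained exactly for all sufficiently large $n$ satisfying the divisibility conditions.
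- Gadouleau and Yan [13] determined the largest size of an unrestricted injection-metric code up to a constant factor.

Blackburn and Etzion asked for explicit codes approaching the packing bound. They also asked whether the bound remains tight for fixed $q,d$ when both $k$ and $n-k$ grow.

### New results

**Theorem 1.** Let $2\le d\le k$, $s\ge1$, $c\ge0$ and $n\ge(s+1)k+c$. Put
$$\varepsilon=\frac q{q-1}\left(q^{-ds}+q^{-d-c}\right).$$

1. There is an explicit code of $k$-subspaces of $\mathbb F_q^n$ with injection distance at least $d$ and at least $(1-\varepsilon)P_q(n,d,k)$ codewords.
2. This code has a polynomial-time decoder that corrects $\tau$ adversarial packets under rank deficiency $\rho$ whenever $2\tau+\rho<d$.
3. $C_q(n,k,t)\le(1+4\varepsilon)P_q(n,d,k)$.

Polynomial time means polynomial in $n$ and $\log q$, given representations of the fields $\mathbb F_{q^N}$ for $N\le n$.

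For $2\le d\le k\le n/2$, define
$$\sigma=\sigma(n,d,k)=\left\lfloor\frac{n-k+d}{k+d}\right\rfloor\ge\left\lfloor\frac n{2k}\right\rfloor\ge1 .$$

**Corollary 2.** For all $q$ and $2\le d\le k\le n/2$,
$$1-4q^{-d\sigma}\le\frac{A_q(n,d,k)}{P_q(n,d,k)}\le1\le\frac{C_q(n,k,t)}{P_q(n,d,k)}\le1+16q^{-d\sigma}.$$
Both ratios therefore tend to $1$ along every sequence of parameters with $\max\{q,d,n/k\}\to\infty$. Along every such sequence there are codes of size $(1-o(1))P_q(n,d,k)$ with polynomial-time encoding and decoding.

The inequalities follow from Theorem 1 with $s=\sigma$ and $c=d(\sigma-1)$. The encoder is given in Section 4.

Theorem 1 also applies when $k$ is linear in $n$. Take $q=d=2$ and $k\le\alpha n$, with $\alpha$ fixed. The limiting fraction of the packing bound attained is at least $7/8$ if $\alpha<1/3$, at least $31/32$ if $\alpha<1/4$, and at least $127/128$ if $\alpha<1/5$.

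**Theorem 3.** Let $h=\min\{k,\lfloor n/2\rfloor\}$ and $2\le d\le h$. Put $\kappa=2$ if $n$ is odd and $k>n/2$, and $\kappa=1$ otherwise. Then
$$\left|\frac{I_q(n,d,k)}{\kappa\,P_q(n,d,h)}-1\right|\le4q^{-d\,\sigma(n,d,h)}.$$

The method also works for sets. Rödl [14] proved the Erdős–Hanani conjecture, that near-perfect packings of $t$-sets by $k$-sets exist for fixed $t<k$. We prove a uniform version. Logarithms without a subscript are natural.

**Theorem 4.** For every $\eta>0$ there is a constant $C$ with the following property. If $1\le t<k$ and
$$n\ge k^{\,C\log\log(k-t+15)},$$
then an $n$-set has at least $(1-\eta)\binom nt/\binom kt$ subsets of size $k$, no two of which share $t$ points.

In particular, for fixed $d$ and $d\le k=n^{o(1)}$, the largest binary code of length $n$, constant weight $k$ and distance $2d$ has size
$$(1+o(1))\,\frac{(d-1)!\;n^{k-d+1}}{k!}.$$
The case $d=2$ was known for all $k=o(n)$ [15]. For general $d$, the Graham–Sloane bound [16] is smaller by the factor $(d-1)!$.

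**What remains open.** We do not determine the limiting ratio when $q$, $d$ and $n/k$ all stay bounded. In that regime we prove only that the relative gap is exponentially small in $n/k$.

**The idea.** We allow blocks whose dimension is larger than $k$, and keep almost every $t$-subspace in exactly one block. Each round adds new coordinates and splits every block by truncating a lifted Gabidulin code. This is a vector-space version of the classical truncation of transversal designs. The field used for a block depends on that block's dimension, and is chosen so that no dimension falls below $k$. An exact identity then shows that a weighted proportion of oversized blocks shrinks by the factor $q^{-d}$ in every round.

## 2. Splitting one block

For a finite extension $K$ of $\mathbb F_q$, let
$$L_r=\Big\{\sum_{i=0}^{r-1}\lambda_ix^{q^i}:\lambda_i\in K\Big\}.$$
These polynomials act $\mathbb F_q$-linearly on $K$. Subspaces and functionals are always over $\mathbb F_q$. We use three standard facts, which underlie the Delsarte–Gabidulin codes [17,18].

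**(F1)** A nonzero element of $L_r$ has a kernel of dimension less than $r$.

**(F2)** If $S\subseteq K$ has dimension $r$, restriction is a bijection $L_r\to\operatorname{Hom}(S,K)$. The elements of $L_{r+1}$ that vanish on $S$ are the $K$-multiples of $g_S(x)=\prod_{v\in S}(x-v)$, whose kernel is $S$.

**(F3)** If $\theta$ is a nonzero functional on $K$, every functional on $K$ has the form $x\mapsto\theta(\lambda x)$ for a unique $\lambda\in K$.

Let $W$ be a space of dimension $k+j$, where $j\ge0$. We call $j$ its *excess*. Let $U$ be a space of dimension $a\ge k$. Take
$$K=\mathbb F_{q^{a+j}},$$
and identify each of $W$ and $U$ with a subspace of $K$. Then $U$ has codimension $j$ in $K$. For $f\in L_t$, define the *child*
$$W_f=\{(x,f(x)):x\in W,\ f(x)\in U\},$$
a subspace of the external direct sum $W\oplus U$.

Let $\pi:K\to K/U$ be the quotient map. Then $\dim W_f=k+j(f)$, where
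$$j(f)=j-\operatorname{rank}(\pi f|_W)\in\{0,\dots,j\}.$$
When $j=0$, this is the usual lifting step of [3,6].

Define the weight
$$\varphi(j)=\frac{q^j-1}{q^{j+d}-1}=q^{-d}-\frac{1-q^{-d}}{q^{j+d}-1}.$$
It is increasing, $\varphi(0)=0$, and
$$\frac{q-1}{q}\,q^{-d}<\varphi(j)<q^{-d}\qquad(j\ge1).\tag{1}$$

**Lemma 5.**

(a) Every $t$-subspace of $W\oplus U$ that projects injectively to $W$ lies in $W_f$ for exactly one $f\in L_t$. In particular, the children are distinct.

(b) We have
$$\sum_{f\in L_t}\varphi(j(f))\binom{k+j(f)}t_q=q^{at-d}\,\varphi(j)\binom{k+j}t_q .$$

*Proof.* (a) Such a subspace is the graph of a linear map from a $t$-subspace of $W$ to $U$. It lies in $W_f$ exactly when $f$ extends this map. By (F2), exactly one $f$ does so. Every child contains such a subspace, so the children are distinct.

(b) Since $k+j-t+1=j+d$, we have
$$\psi(j):=(q^j-1)\binom{k+j}{t-1}_q=(q^t-1)\,\varphi(j)\binom{k+j}t_q .$$
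It therefore suffices to prove that $\sum_f\psi(j(f))=q^{at-d}\psi(j)$.

Count the triples $(f,\theta,S)$ in which $f\in L_t$, $\theta$ is a nonzero functional on $K$ vanishing on $U$, $S$ is a $(t-1)$-subspace of $W$, and
$$\theta(f(W))=0,\qquad f(S)\subseteq U.$$

First fix $f$. The space $U+f(W)$ has codimension $j(f)$ in $K$, so there are $q^{j(f)}-1$ choices of $\theta$. The space $W\cap f^{-1}(U)$ has dimension $k+j(f)$, so there are $\binom{k+j(f)}{t-1}_q$ choices of $S$. The number of triples is thus $\sum_f\psi(j(f))$.

Now fix $(\theta,S)$ instead, which can be done in $\psi(j)$ ways. There are $q^{a(t-1)}$ choices for $f|_S:S\to U$. By (F2), the extensions of each choice are the polynomials $f_0+\lambda g_S$ with $\lambda\in K$, for some fixed $f_0$.

The functional $\theta f_0|_W$ vanishes on $S$, so it belongs to the dual space $(W/S)^*$. Since $g_S$ embeds $W/S$ in $K$, (F3) shows that the linear map
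$$K\to(W/S)^*,\qquad\lambda\mapsto\theta(\lambda g_S(\cdot))|_W$$
is surjective. Its domain has dimension $a+j$ and its target has dimension $j+d$. Hence exactly $q^{a-d}$ values of $\lambda$ give $\theta(f(W))=0$.

The number of triples is therefore $\psi(j)q^{a(t-1)}q^{a-d}$, as required. ∎

## 3. The codes and the coverings

### Proof of Theorem 1(1)

Write
$$\mathbb F_q^n=X\oplus U_1\oplus\dots\oplus U_s,$$
where $\dim X=k+c$, $\dim U_i=k$ for $i<s$, and $\dim U_s=n-sk-c\ge k$. Put $E_i=X\oplus U_1\oplus\dots\oplus U_i$.

Start with $\mathcal B_0=\{X\}$. Obtain $\mathcal B_i$ by replacing each $W\in\mathcal B_{i-1}$ with all its children in $W\oplus U_i$. We call the members of these families *blocks*. The code is
$$\mathcal C=\{V\in\mathcal B_s:\dim V=k\}.$$
To make all choices explicit, fix an ordered basis of each field $K$. Embed $W$, and separately $U_i$, by sending its reduced echelon basis to an initial segment of that basis.

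**Distance.** Call a subspace of $E_i$ *transversal* if it projects injectively to $X$. A child projects injectively into its parent, so all blocks are transversal. We claim:

> Every transversal $t$-subspace of $E_i$ lies in exactly one block of $\mathcal B_i$.

This is clear for $i=0$. For $i\ge1$, a transversal $t$-subspace $T\subseteq E_i$ projects onto a transversal $t$-subspace $T'\subseteq E_{i-1}$. Any block containing $T$ is a child of the unique block containing $T'$. By Lemma 5(a), exactly one such child contains $T$. This proves the claim.

Distinct codewords therefore meet in dimension at most $t-1=k-d$, so $\mathcal C$ has distance at least $d$.

**Size.** The number of transversal $t$-subspaces of $\mathbb F_q^n$ is
$$N=q^{(n-k-c)t}\binom{k+c}t_q.$$
Applying Lemma 5(b) in each of the $s$ rounds gives
$$\sum_{W\in\mathcal B_s}\varphi(\dim W-k)\binom{\dim W}t_q=q^{-ds}\varphi(c)\,N.$$
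By (1),
$$\sum_{W\in\mathcal B_s\setminus\mathcal C}\binom{\dim W}t_q\le\frac q{q-1}\,q^{-ds}\binom nt_q.\tag{2}$$

A subspace is nontransversal exactly when it contains a $1$-subspace of $Z=U_1\oplus\dots\oplus U_s$. A uniformly random $t$-subspace contains a given $1$-subspace with probability $(q^t-1)/(q^n-1)\le q^{t-n}$. So the proportion of nontransversal $t$-subspaces is at most
$$\frac{q^{n-k-c}}{q-1}\,q^{t-n}=\frac q{q-1}\,q^{-d-c}.\tag{3}$$

Every $t$-subspace not counted in (2) or (3) lies in a codeword. Hence $|\mathcal C|\binom kt_q\ge(1-\varepsilon)\binom nt_q$. ∎

**Example.** Take $n=13$, $k=4$, $d=2$, $s=2$ and $c=1$. The first round produces $q^{15}$ blocks, of which $q^{10}$ have dimension $5$. In the second round, each of these has $q^{15}$ children and every other block has $q^{12}$. Keeping one $4$-subspace from every final block gives
$$A_q(13,2,4)\ge q^{27}+q^{25}-q^{22}.$$
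The lifted Gabidulin code has $q^{27}$ codewords, and the packing bound is $q^{27}+q^{25}+O(q^{24})$.

### Proof of Theorem 1(3)

Put $e=k-t$. In a space of dimension $w\ge k$, the $k$-subspaces containing a fixed $e$-subspace cover all $t$-subspaces. Their number is
$$\binom{w-e}t_q\le q^{-et}\binom wt_q\le4\binom wt_q\Big/\binom kt_q.\tag{4}$$
The last step uses $\binom kt_q\le q^{et}\prod_{i\ge1}(1-2^{-i})^{-1}<4q^{et}$.

Cover each block of $\mathcal B_s\setminus\mathcal C$ in this way. By (2) and (4), this uses at most $\frac{4q}{q-1}q^{-ds}P_q(n,d,k)$ subspaces.

It remains to cover the nontransversal $t$-subspaces $T$. Fix an $e$-subspace $D\subsetneq Z$. If $T\cap D=0$, then $(T+D)/D$ has dimension $t$ and meets $Z/D$ nontrivially. Otherwise $(T+D)/D$ has dimension less than $t$, and extends to a $t$-subspace meeting $Z/D$ nontrivially.

It thus suffices to add the preimages of all $t$-subspaces of $\mathbb F_q^n/D$ that meet $Z/D$ nontrivially. Since $Z/D$ has codimension $k+c$, the bound (3) applies to their proportion. By (4), their number is at most $\frac{4q}{q-1}q^{-d-c}P_q(n,d,k)$.

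Together with $\mathcal C$, which has at most $P_q(n,d,k)$ members, these subspaces form the required covering. ∎

## 4. Decoding and encoding

### Proof of Theorem 1(2)

In the model of [1], the sender transmits a $k\times n$ basis matrix $M$ of a codeword $V$. The receiver obtains $FM+J$, where $\operatorname{rank}F\ge k-\rho$ and $\operatorname{rank}J\le\tau$. Let $Y$ be the row space of the received matrix, and put $g=\dim(V\cap Y)$.

The subspace distance $\dim V+\dim Y-2\dim(V\cap Y)$ is a metric [2]. The row space of $FM$ is within subspace distance $\rho$ of $V$ and within $2\tau$ of $Y$. Hence $k+\dim Y-2g\le d-1$, that is,
$$\dim Y+t\le2g.\tag{5}$$
Since $g\le\dim Y$, this implies $g\ge t$.

Let $X=V_0,V_1,\dots,V_s=V$ be the chain of ancestors of $V$. We recover them in order, using the interpolation method of [2].

Suppose $W=V_{i-1}$ is known and $V_i=W_f$. Project $Y$ to $E_i$ and intersect with $W\oplus U_i$. Regard the result $Y_i$ as a subspace of $K\oplus K$, where $K$ is the field used to split $W$. It contains the projection of $V\cap Y$, which has dimension $g$ and lies on the graph of $f$.

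Thus $r=\dim Y_i$ satisfies $g\le r\le\dim Y$. By (5), the integer $u=\lceil(r+t)/2\rceil$ satisfies $t\le u\le g$.

Find $G\in L_u$ and $H\in L_{u-t+1}$, not both zero, such that
$$G(x)+H(y)=0\qquad\text{for all }(x,y)\in Y_i.$$
This is a homogeneous system of $r$ linear equations over $K$ in $2u-t+1>r$ unknowns, so a solution exists.

The polynomial $G+H\circ f\in L_u$ vanishes on a subspace of dimension $g\ge u$, and is therefore zero by (F1). It follows that $H\ne0$. The identity $H\circ f=-G$ now determines the coefficients of $f$ one at a time, starting from the highest. This recovers $V_i$ in polynomial time. ∎

### The encoder in Corollary 2

With our choice of embeddings, the number of codewords descending from a block depends only on its level and its excess. Suppose that, in each splitting step, we can count and index the polynomials $f$ with each value of $j(f)$. Dynamic programming then computes all these numbers of descendants. Walking down the tree gives an efficient bijection $\{1,\dots,|\mathcal C|\}\to\mathcal C$.

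We can count and index in polynomial time in two cases.

*Case 1: $c\le t$.* Here every excess satisfies $j\le t$. We claim that the linear map $f\mapsto\pi f|_W$ from $L_t$ to $\operatorname{Hom}(W,K/U)$ is surjective.

Choose independent $\beta_1,\dots,\beta_j\in K$ such that $U$ is the common kernel of the functionals $x\mapsto\operatorname{Tr}(\beta_lx)$. For $f=\sum\lambda_ix^{q^i}$, we have
$$\operatorname{Tr}(\beta f(x))=\operatorname{Tr}(f^*(\beta)x),\qquad f^*(\beta)=\sum_i(\lambda_i\beta)^{q^{-i}}.$$
As $f$ ranges over $L_t$, so does $\beta\mapsto f^*(\beta)^{q^{t-1}}$. By (F2), the values $f^*(\beta_1),\dots,f^*(\beta_j)$ can be prescribed freely. The claim follows from (F3).

It now suffices to count and index matrices of a given rank, together with the elements of a known kernel. Matrices of a given rank can be counted and indexed row by row, according to whether each row lies in the span of the earlier rows.

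*Case 2: all $\dim U_i<2k$ and $q^{(2k+c)t}\le n$.* Each set $L_t$ has at most $n$ elements, so we list them.

Now let $c_0$ be the largest integer such that $c_0\le t$ or $q^{(2k+c_0)t}\le n$. Choose
$$c=\min\{c_0,\,d(\sigma-1)\},\qquad s=\lfloor(n-c)/k\rfloor-1\ge\sigma.$$
Then all $\dim U_i<2k$, so one of the two cases applies. Moreover, $\varepsilon\le4q^{-d\sigma}+2q^{-d-c_0}$.

Suppose $\max\{q,d,n/k\}\to\infty$. The first term tends to $0$. The second is at most $2q^{-k-1}$. Along any subsequence on which $q$ and $k$ are bounded, we have $n\to\infty$ and hence $c_0\to\infty$. So the second term also tends to $0$. This completes the proof of Corollary 2. ∎

## 5. General codes in the injection metric

We prove Theorem 3. Write $P_i=P_q(n,d,i)$, $\sigma=\sigma(n,d,h)$ and $x=q^{-d\sigma}\le1/4$.

**Upper bound.** A code has at most $P_i$ codewords of each dimension $i\ge d$. It has at most one codeword of dimension less than $d$, and we put $P_{d-1}=1$. For $d\le i\le h$,
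$$\frac{P_{i-1}}{P_i}=\frac{q^i-1}{q^{n-i+d}-1}\le q^{-(n-2h+d)}\le x,$$
because $n-2h+d\ge\sigma(h+d)-h\ge d\sigma$. So there are at most $2xP_h$ codewords of dimension less than $h$, and at most $(1+2x)P_h$ of dimension at most $h$. This settles the case $k=h$.

If $k>h$, then $h=\lfloor n/2\rfloor$. Apply the same estimates to the orthogonal complements of the codewords of dimension greater than $h$. The total is at most $(1+4x)P_h$ if $n$ is even, and at most $2(1+2x)P_h$ if $n$ is odd.

**Lower bound.** For $\kappa=1$, apply Corollary 2.

For $\kappa=2$, we have $n=2h+1$ and $\sigma=1$. Put $t=h-d+1$ and $K=\mathbb F_{q^{h+1}}$. Let $U=\ker\theta$ be a hyperplane of $K$. For $f\in L_{t+1}$, put
$$V_f=\{(v,f(v)):v\in K,\ f(v)\in U\}\subseteq K\oplus U\cong\mathbb F_q^n.$$
Define
$$\mathcal C_0=\{V_f:f\in L_t,\ f(K)\not\subseteq U\},\qquad\mathcal C_1=\{V_f:f\in L_{t+1},\ f(K)\subseteq U\}.$$
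Members of $\mathcal C_0$ have dimension $h$, and members of $\mathcal C_1$ have dimension $h+1$.

The family $\mathcal C_0$ is the code of Section 3 with $s=c=1$. It has distance at least $d$, and
$$(1-4x)P_h\le|\mathcal C_0|\le q^{(h+1)t}.$$
By (F3), the map $f\mapsto\theta f$ sends $L_{t+1}$ onto the dual of $K$. Its kernel indexes $\mathcal C_1$, so $|\mathcal C_1|=q^{(h+1)t}\ge|\mathcal C_0|$.

A member of $\mathcal C_1$ and any other member of $\mathcal C_0\cup\mathcal C_1$ come from distinct elements of $L_{t+1}$. By (F1), they meet in dimension at most $t$. Their injection distance is therefore at least $h+1-t=d$. So $\mathcal C_0\cup\mathcal C_1$ is a code of size at least $2(1-4x)P_h$. ∎

## 6. Packings of sets

For sets we use Reed–Solomon codes and random truncations. A block can now become too small, so we first show how to steer its size.

**Lemma 6.** For every $\eta>0$ there is a constant $C_0$ with the following property. For every integer $e\ge1$ there is a function $p:\mathbb Z_{\ge0}\to(0,1]$ such that the Markov chain
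$$R_{i+1}\sim\operatorname{Bin}(R_i,p(R_i)),$$
started at any $R_0\ge e$, satisfies $\Pr(R_s=e)\ge1-\eta$ for $s=\lceil C_0\log\log(e+15)\rceil$.

*Proof.* Choose an integer $M\ge2^{12}$ and then $0<\delta\le1/2$ such that
$$4M^{-1/3}+(M+1)\delta\le\eta.$$
Put $p(z)=1$ for $z\le e$, so that $e$ is absorbing. For $z=e+j$ with $j\ge1$, there are two phases.

*Phase 1: $j>M$.* Put $v=\min\{j,e+M\}>M$ and $p(z)=(e+v^{2/3})/z$. The next state has mean $e+v^{2/3}$ and variance at most $\min\{e+v^{2/3},j\}\le2v$. By Chebyshev's inequality, the new value of $j$ lies in $[0,2v^{2/3}]$, except with probability at most $2v^{-1/3}$.

Since $v\ge2^{12}$, we have $2v^{2/3}\le v^{3/4}\le v/8$. Until an exception occurs or the phase ends, the bounds $2v^{-1/3}$ therefore at least double at each step. The total probability of an exception is at most $4M^{-1/3}$. If none occurs, $\log v$ is multiplied by at most $3/4$ at each step. The phase then ends with $0\le j\le M$ after $O(\log\log(e+M))$ steps.

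*Phase 2: $1\le j\le M$.* Put $p(z)=1-\delta/z$. The state drops by exactly one with probability at least $\delta(1-\delta)\ge\delta/2$. It drops by at least two with probability at most $\delta^2/2$. So each nonzero drop exceeds one with conditional probability at most $\delta$.

There are at most $M$ nonzero drops in this phase, so the chain misses $e$ with probability at most $M\delta$. The expected length of the phase is at most $2M/\delta$. By Markov's inequality, its length exceeds $2M/\delta^2$ with probability at most $\delta$.

The failure probabilities sum to at most $\eta$. Since $M$ and $\delta$ depend only on $\eta$, the number of steps is as claimed. ∎

### Proof of Theorem 4

We may assume $\eta<1/4$, and it suffices to prove the statement with $4\eta$ in place of $\eta$. Put $e=k-t$ and $m=\lceil k^2/\eta\rceil$. Take $p$ and $s$ from Lemma 6.

**Parameters.** By Ingham's theorem [19], each of $[y-y^{2/3},y]$ and $[y,y+y^{2/3}]$ contains a prime for all sufficiently large $y$. Let $a$ be the largest prime not exceeding $y_0=(n/m)^{1/s}$.

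The hypothesis on $n$ gives $y_0\ge k^{C/(C_0+1)}/m$. Also $sm/\eta\le k^{C_1}$ for some $C_1=C_1(\eta)$, since $k\ge2$. For large enough $C=C(\eta)$, the prime $a$ therefore exceeds Ingham's threshold, and
$$a\ge(sm/\eta)^3,\qquad a\ge y_0\Big(1-\frac\eta{sm}\Big).$$
Let $Q(z)$ be the least prime that is at least $a/p(z)$. Then
$$Q(z)\ge a\ge m,\qquad\Big|\frac a{Q(z)}-p(z)\Big|\le a^{-1/3}\le\frac\eta{sm}.\tag{6}$$

**Construction.** Let $E_i=[m]\times[a]^i$, so that $|E_s|\le n$. Start with the single block $E_0$.

To split a block $W\subseteq E_{i-1}$ of size $t+z$, put $Q=Q(z)$ and identify $W$ with a subset of $\mathbb F_Q$. For each $x\in W$, choose a uniformly random injection $\iota_x:[a]\to\mathbb F_Q$, independently of all other choices. For each polynomial $f$ over $\mathbb F_Q$ of degree less than $t$, form the child
$$\{(x,y)\in W\times[a]:\iota_x(y)=f(x)\}.$$
Discard children with fewer than $t$ points.

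Call a set *transversal* if it projects injectively to $[m]$. All blocks are transversal, so they have at most $m$ points. By polynomial interpolation and induction, every transversal $t$-subset of $E_i$ lies in exactly one block at level $i$. The final blocks of size $k$ therefore form a packing.

**Counting.** Fix a transversal $t$-set $T\subseteq E_s$, and let $T_i$ be its projection to $E_i$. Let $t+R'_i$ be the size of the block containing $T_i$. Then $R'_0=m-t\ge e$.

Condition on the first $i-1$ rounds. In round $i$, the polynomial whose child contains $T_i$ is determined by the injections $\iota_x$ with $x\in T_{i-1}$. Each other point of the parent block then survives independently with probability $a/Q(R'_{i-1})$. Hence
$$R'_i\sim\operatorname{Bin}\big(R'_{i-1},\,a/Q(R'_{i-1})\big).$$

At most $sm$ Bernoulli trials are involved. By (6), this chain can be coupled with that of Lemma 6 so that they agree with probability at least $1-\eta$. Thus $T$ lies in a final block of size $t+e=k$ with probability at least $1-2\eta$.

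The number of transversal $t$-sets is
$$\binom mt a^{st}\ge\Big(1-\frac{t^2}m\Big)\Big(\frac a{y_0}\Big)^{st}\frac{n^t}{t!}\ge(1-\eta)^2\binom nt .$$
By averaging, some outcome has at least $(1-4\eta)\binom nt$ of the $t$-sets in blocks of size $k$. Dividing by $\binom kt$ proves the theorem. ∎
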